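\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Subgroup growth and graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_n$ be the number of subgroups of index at most $n$ in the fundamental group of a compact orientable graph manifold. We show that $\log s_n/(n\log n)$ always converges, and we identify the limit. Unless the manifold has a spherical piece, the limit is an explicit rational number, read off from the Euler characteristics of the Seifert bases and the intersection numbers of the fibers. For generic gluings the same number is the growth rate of the first Betti number of a random cover. As an application we count the finite covers of complements of plane curve singularities.
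\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group and let $s_n(G)$ be the number of its subgroups of index at most $n$. If a subgroup of finite index in $G$ maps onto a nonabelian free group, there are constants $0<c<c'$ such that $n^{cn}\le s_n(G)\le n^{c'n}$ for large $n$ (see \cite{LuS}). The first problem about the subgroup growth of such a group is to decide whether the \emph{factorial growth rate}
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac{\log s_n(G)}{n\log n}
\end{equation}
exists, and to compute it.

For the free group of rank $r$ the rate is $r-1$, by a theorem of Hall \cite{Ha}. Surface groups were treated by M\"uller and Puchta.

\begin{theorem}[\cite{MP}]\label{surface}
Let $\Sigma$ be a closed surface, orientable or not, with $\chi(\Sigma)<0$. The number of subgroups of index $n$ in $\pi_1(\Sigma)$ is asymptotic to $2n\,(n!)^{-\chi(\Sigma)}$.
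\end{theorem}

Liebeck and Shalev \cite{LiS} proved that the rate of every Fuchsian group is minus its Euler characteristic. This settles the problem in dimension two.

In dimension three the Euler characteristic vanishes and much less is known. Consider the graph manifolds of Waldhausen \cite{Wa}, which are obtained by gluing Seifert manifolds along tori. By geometrization and \cite{So}, they are the compact orientable $3$-manifolds with empty or toral boundary and zero simplicial volume. The non-geometric irreducible ones have covers whose groups map onto nonabelian free groups \cite{Lu}.

Two families have been studied closely. Baik, Petri and Raimbault \cite{BPR} computed (\ref{rate}) for right-angled Artin groups, and those defined by trees are groups of special graph manifolds. Baker and Petri \cite{BP} found the exact asymptotics for the exterior of the $(p,q)$ torus knot, a single Seifert piece, where the rate is $1-1/p-1/q$. They also determined the growth of the Betti numbers of its random covers. To our knowledge the existence of the limit (\ref{rate}) was open already for iterated torus knots.

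This paper has three aims. The first is to prove that (\ref{rate}) exists for every graph manifold, and that it is accounted for by the maps from subgroups of finite index onto free products of free groups and surface groups (Theorem \ref{limit}). The second is to compute it. Let $-a_v$ be the Euler characteristic of the base orbifold of the piece $M_v$, and let $\Delta_e\ge1$ be the intersection number of the two fibers on the torus $T_e$. We show that the rate equals
\begin{equation}\label{formula}
\max_{x_v\in\{0,\frac12,1\}}\Big(\sum_v a_vx_v-\sum_{e=vw}\frac{\max(0,\,x_v+x_w-1)}{\Delta_e}\Big),
\end{equation}
provided that $a_v\ge\sum_{e\ni v}1/\Delta_e$ for every piece disjoint from the boundary (Theorem \ref{main}). The third is to extend the result of \cite{BP} on the first Betti number to generic graph manifolds (Theorem \ref{betti}).

The proviso cannot be dropped. Without it (\ref{formula}) is only an upper bound, and the rate may depend on the Euler numbers of the pieces. In that case we have the variational formula of Theorem \ref{limit} but no closed one, and we do not know whether the rate is always rational.

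In Section \ref{settings} we introduce the numerical data of a decomposition and study their behaviour under covers. In Section \ref{recognition} we bound the number of covers. The point is that the restriction of a cover to the tori carries only $O(n)$ bits of information, so that factorial growth can come only from the genus of the bases and from the cycles of the dual graph. Section \ref{existence} proves the existence of the rate, and Section \ref{reconstruction} computes it. Section \ref{random} deals with random covers. In Section \ref{curves} we apply the results to plane curves and work out an example where (\ref{formula}) fails.

\section{Geometric settings}\label{settings}

\subsection{Waldhausen decompositions and their numerical data}

Throughout, $M$ is a compact connected orientable $3$-manifold with a fixed \emph{Waldhausen decomposition}. By this we mean a finite family of disjoint tori $T_e$, $e\in E(M)$, in the interior of $M$, that cuts $M$ into Seifert fibered \emph{pieces} $M_v$, $v\in V(M)$, each with nonempty boundary. The tori need not be incompressible, so closed Seifert manifolds and connected sums are included. The dual graph has vertex set $V(M)$ and edge set $E(M)$. It may have loops, which are counted twice in sums over $e\ni v$. We write $y_+=\max(0,y)$, and we use the following data:
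\begin{itemize}
\item $a_v$ is minus the Euler characteristic of the base orbifold $B_v$ of $M_v$;
\item $g_v=2-\chi(\Sigma_v)$, where $\Sigma_v$ is the closed surface obtained from $B_v$ by forgetting the cone points and capping all the boundary circles;
\item $t_v$ is the valence of $v$;
\item $\Delta_e$ is the absolute value of the intersection number, on $T_e$, of the fibers of the two adjacent pieces.
\end{itemize}
Since $B_v$ has at least $t_v$ boundary circles,
\begin{equation}\label{genus}
g_v-2+t_v\le a_v .
\end{equation}

By a \emph{cover} of $M$ we mean a connected finite covering space $N\to M$. It inherits a Waldhausen decomposition. We denote its pieces by $C$ and its tori by $T$. If $C$ lies over $M_v$, let $d_C$ be the degree of $C\to M_v$ and let $k_C$ be the degree of this map on a regular fiber. Then $B_C\to B_v$ is an orbifold covering of degree $d_C/k_C$. If $T$ lies between $C$ and $C'$ and covers $T_e$ with degree $d_T$, then $\pi_1(T)$ has index $d_T$ in $\pi_1(T_e)$. Therefore
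\begin{equation}\label{lift}
a_C=\frac{d_C}{k_C}\,a_v,\qquad \Delta_T=\frac{k_Ck_{C'}}{d_T}\,\Delta_e .
\end{equation}

\begin{definition}
Set
\[
\beta(M)=|E(M)|-|V(M)|+\sum_v(g_v-2)_+ ,\qquad
\mu(M)=\sup_N\frac{\beta(N)_+}{\deg(N\to M)},
\]
where $N$ runs over the covers of $M$.
\end{definition}

The dual graph is connected, so $\beta(M)\ge-1$.

\subsection{A piecewise linear function}

We say that the decomposition is \emph{reduced} if $\Delta_e\ne0$ for all $e$. The JSJ decomposition of an irreducible non-geometric graph manifold is reduced. By (\ref{lift}), being reduced passes to covers.

\begin{definition}
Assume that the decomposition is reduced. For $x\in[0,1]^{V(M)}$ set
\[
F_M(x)=\sum_va_vx_v-\sum_{e=vw}\frac{(x_v+x_w-1)_+}{\Delta_e},
\]
and let $m(M)\ge0$ be the maximum of $F_M$. Set $\delta_v=a_v-\sum_{e\ni v}1/\Delta_e$. We call $M_v$ \emph{spherical} if it is disjoint from $\partial M$ and $\delta_v<0$.
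\end{definition}

Let $\mathbf 1$ be the constant function $1$. Since $(x_v+x_w-1)_+\ge 1-(1-x_v)-(1-x_w)$, we have
\begin{equation}\label{slope}
F_M(x)\le F_M(\mathbf 1)-\sum_v\delta_v(1-x_v).
\end{equation}

\begin{remark}\label{generic}
If $a_v>0$, then $a_v\ge 1/6$ for $t_v=1$, $a_v\ge1/2$ for $t_v=2$, and $a_v\ge t_v-2$ in general. Hence $a_v\ge t_v/6$. So all the $\delta_v$ are positive as soon as the bases are hyperbolic and $\Delta_e\ge7$ for all $e$.
\end{remark}

In the next three lemmas the decomposition is assumed to be reduced.

\begin{lemma}\label{beta}
Let $N$ be a cover of $M$. Set $x_C=1$ if $g_C\ge2$ and $x_C=1/2$ otherwise. Then
\[
\beta(N)\le F_N(x)-\#\{C: g_C\ge2\}.
\]
\end{lemma}

\begin{proof}
The number $\beta(N)$ is the sum over $C$ of the terms $t_C/2-1+(g_C-2)_+$. By (\ref{genus}), such a term is at most $a_C-t_C/2-1$ if $g_C\ge2$, and at most $a_C/2$ otherwise. Hence
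\[
\beta(N)+\#\{C:g_C\ge2\}\le\sum_C\big(a_Cx_C-t_C(x_C-\tfrac12)\big)
=\sum_Ca_Cx_C-\sum_{T=CC'}(x_C+x_{C'}-1).
\]
The right-hand side is at most $F_N(x)$, because $x_C+x_{C'}\ge1$ and $\Delta_T\ge1$.
\end{proof}

\begin{lemma}\label{push}
Let $N\to M$ be a cover of degree $d$ and let $x\in[0,1]^{V(N)}$. Define $\bar x\in[0,1]^{V(M)}$ by
\[
\bar x_v=\frac1d\sum_{C\text{ over }M_v}d_C\,\frac{x_C}{k_C}.
\]
Then $F_N(x)\le d\,F_M(\bar x)$. In particular $m(N)\le d\,m(M)$ and $\mu(M)\le m(M)$.
\end{lemma}

\begin{proof}
By (\ref{lift}), $\sum_Ca_Cx_C=d\sum_va_v\bar x_v$. For $y,y'\in[0,1]$ and $k,k'\ge1$,
\[
kk'\Big(\frac yk+\frac{y'}{k'}-1\Big)=yy'-(k-y)(k'-y')\le yy'-(1-y)(1-y')=y+y'-1 .
\]
Using (\ref{lift}) again, we get for each torus $T=CC'$ over $T_e$
\[
\frac{(x_C+x_{C'}-1)_+}{\Delta_T}\ \ge\ \frac{d_T}{\Delta_e}\Big(\frac{x_C}{k_C}+\frac{x_{C'}}{k_{C'}}-1\Big)_+ .
\]
The boundary tori of $C$ over a given boundary torus of $M_v$ have total degree $d_C$. Therefore, if $e=vw$, the sum of the right-hand sides over all $T$ above $T_e$ is at least $d\,(\bar x_v+\bar x_w-1)_+/\Delta_e$. This proves the first two inequalities. By Lemma \ref{beta} we then have $\beta(N)\le m(N)\le d\,m(M)$.
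\end{proof}

The following rounding argument is classical in combinatorial optimization (cf.\ \cite{HHS}).

\begin{lemma}\label{round}
If the dual graph is bipartite, $F_M$ attains its maximum on $\{0,1\}^{V(M)}$. Otherwise, let $M'\to M$ be the cover induced by the bipartite double cover of the dual graph. Then $m(M')=2m(M)$, and $F_M$ attains its maximum on $\{0,\frac12,1\}^{V(M)}$.
\end{lemma}

\begin{proof}
Assume that the graph is bipartite, and let $x$ be a maximizer. Choose $\theta$ uniformly in $(0,1)$. Let $S$ consist of the vertices on one side with $x_v>\theta$ and the vertices on the other side with $x_v>1-\theta$. A vertex $v$ lies in $S$ with probability $x_v$. Both ends of an edge $vw$ lie in $S$ with probability $(x_v+x_w-1)_+$. So the mean value of $F_M(\mathbf 1_S)$ is $F_M(x)$, and some $\mathbf 1_S$ is a maximizer.

In the other case the pieces and tori of $M'$ map homeomorphically to those of $M$. Lifting a maximizer gives $m(M')\ge2m(M)$. Apply Lemma \ref{push} to a maximizer $\mathbf 1_S$ of $F_{M'}$. We obtain a point $\bar x$ with coordinates in $\{0,\frac12,1\}$ such that $m(M')\le2F_M(\bar x)$.
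\end{proof}

Thus $m(M)$ is the rational number (\ref{formula}).

\section{Recognition of a finite cover}\label{recognition}

In this section the decomposition is arbitrary.

\subsection{A graph that carries the fundamental group}

Thicken each $T_e$ to a collar $T_e\times[0,1]$, so that the pieces become disjoint. Remove from $M_v$ open fibered neighbourhoods of the exceptional fibers. What remains is a circle bundle $M_v^\circ$ over a compact surface $B_v^\circ$, which we triangulate.

Let $X_v\subset M_v^\circ$ be a graph formed by the fibers over the vertices of $B_v^\circ$, each regarded as a loop with one vertex, and by one lift of each edge of $B_v^\circ$ joining these vertices. Let $X\subset M$ be the union of the $X_v$ and of one edge across each collar. We take a vertex of $X$ as base point.

Let $N$ be a cover of $M$ and let $\widetilde X$ be the preimage of $X$. For a piece $C$ over $M_v$, let $C^\circ\subset C$ be the preimage of $M_v^\circ$. It is a circle bundle over a connected surface $B_C^\circ$, which covers $B_v^\circ$ and is therefore triangulated. The \emph{rank} of a connected graph is its first Betti number.

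\begin{lemma}\label{graph}
There is a connected subgraph $Y\subset\widetilde X$, containing all the vertices, with the following properties.
\begin{enumerate}
\item[$(a)$] For each boundary torus $U$ of each $C^\circ$, the graph $Y\cap U$ is connected of rank $2$.
\item[$(b)$] For each piece $C$, the graph $Y\cap C$ is connected of rank $2u_C+g_C$, where $u_C$ is the number of boundary tori of $C^\circ$.
\item[$(c)$] Exactly one edge of $Y$ crosses each collar of $N$.
\item[$(d)$] The map $\pi_1(Y)\to\pi_1(N)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the tree--cotree construction (see \cite{Ep}). Choose a spanning tree in the graph dual to the triangulation of $B_C^\circ$. Delete from the $1$-skeleton the edges that this tree crosses. The remaining graph $Z_C$ contains all the vertices and all of $\partial B_C^\circ$, and its complement is an open disk. Hence $Z_C$ is connected, $\pi_1(Z_C)\to\pi_1(B_C^\circ)$ is onto, and $Z_C$ has rank $2-\chi(B_C^\circ)=u_C+g_C$.

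The fiber of $C^\circ$ over a vertex of $Z_C$ is a cycle of $\widetilde X$. In each boundary torus of $C^\circ$ keep one of these cycles whole. From every other one of these cycles delete one edge. Then add one lift in $\widetilde X$ of each edge of $Z_C$. This defines $Y\cap C$. Up to homotopy it is $Z_C$ with a loop attached to each boundary circle, which proves $(a)$ and $(b)$.

The image of $\pi_1(Y\cap C)$ in $\pi_1(C^\circ)$ maps onto $\pi_1(B_C^\circ)$. It contains the fiber, since $u_C\ge1$. So it is all of $\pi_1(C^\circ)$, which maps onto $\pi_1(C)$. Finally add one edge of $\widetilde X$ across each collar. Then $(d)$ follows from van Kampen's theorem.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{count}
There is a constant $K$, depending only on the decomposed manifold $M$, with the following property. For all $n\ge1$ and all real $b\ge0$, at most $K^nn^b$ subgroups of $\pi_1(M)$ of index at most $n$ define a cover $N$ with $\beta(N)\le b$.
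\end{theorem}

\begin{proof}
Let $X$ have $\nu$ vertices and $\varepsilon$ edges, and orient its edges. A subgroup $H$ of index $d\le n$ defines a pointed cover $N$. Choose $Y$ as in Lemma \ref{graph}. By $(d)$, $H$ is the image of $\pi_1(Y)\to\pi_1(X)\to\pi_1(M)$. It therefore suffices to count the possible rooted graphs $Y$, with their maps to $X$, up to isomorphism.

Choose spanning trees in the disjoint graphs $Y\cap U$. Extend them to spanning trees of the graphs $Y\cap C$, and then to a spanning tree $R$ of $Y$. The map $R\to X$ is an immersion, so $R$ embeds in the universal cover of $X$. Hence $R$ is determined by the image in $X$ of a walk that starts at the root and runs twice through each edge of $R$. This leaves at most $(2\varepsilon)^{2\nu d}$ possibilities for $R$.

The tree $R$ determines the vertex sets of the graphs $Y\cap U$ and $Y\cap C$. Indeed, they are the vertex sets of the components of the preimages in $R$ of the corresponding subgraphs of $X$. We call these sets \emph{blocks}. Their cardinalities add up to at most $2\nu d$.

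By Lemma \ref{graph}, the edges of $Y$ outside $R$ are two edges in each $Y\cap U$, a further $g_C$ edges in each $Y\cap C$, and $|E(N)|-|V(N)|+1$ edges across collars. Call \emph{short} the two edges in each $Y\cap U$, together with $\min(2,g_C)$ of the further edges in each $Y\cap C$. Call the others \emph{long}. There are exactly $\beta(N)+1$ long edges.

To each block belong at most two short edges, and their ends lie in that block. If the block has $j$ vertices, these edges can be chosen in at most $(1+\varepsilon j^2)^2\le K_1^{\,j}$ ways, where $K_1$ depends only on $\varepsilon$. So there are at most $K_1^{2\nu d}$ possibilities for the short edges.

There are $\varepsilon d$ pairs consisting of an edge of $X$ and a vertex of $R$ over its origin. The long edges correspond to a subset of these pairs, and each of them has at most $d$ possible endpoints. If $\beta(N)\le b$, there are at most $2^{\varepsilon d}d^{\,b+1}$ possibilities for the long edges.

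Multiply the three bounds and sum over $d\le n$.
\end{proof}

\section{Existence of the growth rate}\label{existence}

Let us call \emph{elementary} a finite free product $Q=Q_1*\cdots*Q_r$, with $r\ge0$, in which each factor is either $\Z$ or the group of a closed surface with $\chi\le0$. We have $1-\chi(Q)=\sum_i(1-\chi(Q_i))$.

\begin{lemma}\label{lower}
Assume that a subgroup of index $d$ in $G$ maps onto an elementary group $Q$. There is $c>0$ such that $s_n(G)\ge c^nn^{-\chi(Q)n/d}$ for all $n$.
\end{lemma}

\begin{proof}
We may assume that $\chi(Q)<0$. Each subgroup of index $j$ in a group corresponds to $(j-1)!$ transitive actions on $\{1,\dots,j\}$. For large $j$, the group $Q_i$ has at least $(j!)^{-\chi(Q_i)}$ subgroups of index $j$. This follows from Theorem \ref{surface} if $\chi(Q_i)<0$. It also holds if $\chi(Q_i)=0$, since then $Q_i$ maps onto $\Z$.

Choosing a transitive action for each factor gives at least $j^{-r}(j!)^{1-\chi(Q)}$ transitive actions of $Q$. Hence $s_j(Q)\ge j^{-r}(j!)^{-\chi(Q)}$ for large $j$. Now use $s_n(G)\ge s_{\lfloor n/d\rfloor}(Q)$ and Stirling's formula.
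\end{proof}

\begin{lemma}\label{quotient}
For each cover $N$ of $M$, the group $\pi_1(N)$ maps onto an elementary group $Q$ with $-\chi(Q)\ge\beta(N)$. In particular $b_1(N)\ge\beta(N)$.
\end{lemma}

\begin{proof}
Map $\pi_1(C)$ onto $\pi_1(\Sigma_C)$ if $g_C\ge3$, and onto the trivial group otherwise. These maps kill the groups of all the boundary tori. So $\pi_1(N)$ maps onto the free product $Q$ of these surface groups and of the group of the dual graph. We have
\[
-\chi(Q)=|E(N)|-|V(N)|+\sum_{g_C\ge3}(g_C-1)\ge\beta(N),
\]
and $b_1(Q)\ge1-\chi(Q)$.
\end{proof}

\begin{theorem}\label{limit}
Let $M$ be any compact connected orientable graph manifold and let $G=\pi_1(M)$. Then
\[
\lim_{n\to\infty}\frac{\log s_n(G)}{n\log n}=\mu(M)=\sup\frac{(-\chi(Q))_+}{[G:H]},
\]
where the supremum is taken over the subgroups $H$ of finite index in $G$ and the elementary quotients $Q$ of $H$. Moreover $s_n(G)\le K^nn^{\mu(M)n}$ for a constant $K$.
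\end{theorem}

\begin{proof}
Let $\sigma$ be the supremum. By Lemmas \ref{quotient} and \ref{lower},
\[
\mu(M)\le\sigma\le\liminf_{n\to\infty}\frac{\log s_n(G)}{n\log n}.
\]
In particular $\mu(M)$ is finite. Every cover of degree at most $n$ satisfies $\beta(N)\le\mu(M)n$. So Theorem \ref{count} gives $s_n(G)\le K^nn^{\mu(M)n}$, and the upper limit is at most $\mu(M)$.
\end{proof}

It follows that $\mu(M)$ does not depend on the decomposition.

\section{Reconstruction of the rate from the numerical data}\label{reconstruction}

From now on the decomposition is reduced. By Lemma \ref{push}, $\mu(M)\le m(M)$. To prove the opposite inequality we glue quotients of the groups $\pi_1(M_v)$ that agree on the tori, as in Hempel's proof of residual finiteness \cite{He}.

The orbifolds below are compact, have dimension two, and have only cone singularities. Recall that such an orbifold is good unless it is a sphere with one cone point, or with two cone points of different orders. In the group of a good orbifold $O$, the loop around a cone point has exactly the order of that point. Moreover $\chi(\pi_1(O))\le\chi(O)$, with equality unless $O$ is covered by the sphere.

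\begin{lemma}\label{glue}
For each $e$ let $\Lambda_e$ be a subgroup of finite index $\ell_e$ in $\pi_1(T_e)$. For each $v$ let $G_v$ be a quotient of $\pi_1(M_v)$ that is either finite or the group of a good orbifold. Assume that $\pi_1(T_e)\to G_v$ has kernel $\Lambda_e$ at both ends of each edge $e$. Set $\chi=\sum_v\chi(G_v)-\sum_e1/\ell_e$. Then $s_n(\pi_1(M))\ge c^nn^{-\chi n}$ for some $c>0$.
\end{lemma}

\begin{proof}
The group $\pi_1(M)$ maps onto the fundamental group $\bar G$ of a graph of groups with vertex groups $G_v$ and finite edge groups $\pi_1(T_e)/\Lambda_e$. Its Euler characteristic is $\chi$. The $G_v$ are residually finite and the edge groups are finite, so $\bar G$ is residually finite \cite[II.2.6]{Se}. It has finitely many conjugacy classes of torsion elements, since these are conjugate into the vertex groups. Hence it has a torsion-free subgroup $Q$ of some finite index $d$.

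The group $Q$ acts on the Bass--Serre tree with trivial edge stabilizers. So it is a free product of a free group and of torsion-free subgroups of finite index in conjugates of the $G_v$. Thus $Q$ is elementary, with $\chi(Q)=d\chi$, and Lemma \ref{lower} applies.
\end{proof}

\subsection{The case $\delta_v\ge0$}

\begin{theorem}\label{positive}
Assume that $\delta_v\ge0$ for all $v$. Then
\[
\mu(M)=m(M)=\sum_va_v-\sum_e\frac1{\Delta_e},
\]
and $\log s_n(\pi_1(M))=\mu(M)\,n\log n+O(n)$.
\end{theorem}

\begin{proof}
By (\ref{slope}), $m(M)=F_M(\mathbf 1)$. Let $\Lambda_e$ be generated by the two fibers on $T_e$, so that $\ell_e=\Delta_e$. Let $O_v$ be obtained from $B_v$ by capping the boundary circle at each $e\ni v$ with a disk having a cone point of order $\Delta_e$. Then $\chi(O_v)=-\delta_v\le0$, so $O_v$ is good. Lemma \ref{glue} applies with $G_v=\pi_1(O_v)$, and
\[
-\chi=\sum_v\delta_v+\sum_e\frac1{\Delta_e}=F_M(\mathbf 1).
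\]
The matching upper bound follows from Theorem \ref{limit} and Lemma \ref{push}.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{main}
If no piece of $M$ is spherical, then $\mu(M)=m(M)$. That is, the factorial growth rate of $\pi_1(M)$ is the rational number {\rm(\ref{formula})}.
\end{theorem}

\begin{proof}
The double cover $M'$ of Lemma \ref{round} has no spherical piece either, and $\mu(M')\le2\mu(M)$ by definition. So we may assume that the dual graph is bipartite. Among the sets $S\subset V(M)$ with $F_M(\mathbf 1_S)=m(M)$, choose one that is maximal for inclusion.

For each vertex $v$, let $O_v$ be obtained from $B_v$ by capping the boundary circle at each edge $e$ \emph{whose other end lies in $S$} with a disk having a cone point of order $\Delta_e$. Then
\[
-\chi(O_v)=F_M(\mathbf 1_{S\cup\{v\}})-F_M(\mathbf 1_{S\setminus\{v\}}).
\]
Hence $\chi(O_v)\le0$ for $v\in S$, and $\chi(O_w)>0$ for $w\notin S$.

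Let $w\notin S$. Then $\delta_w\le-\chi(O_w)<0$, so $M_w$ meets $\partial M$. An orbifold with boundary and with positive Euler characteristic is a disk with at most one cone point. The only boundary circle of $O_w$ therefore comes from $\partial M$, and all the neighbours of $w$ lie in $S$.

Perform Dehn filling on $M_w$ along the fibers of its neighbours. The Seifert fibration extends, with base $O_w$, so the result is a solid torus. This gives an epimorphism $\pi_1(M_w)\to\Z$ that kills the fibers of the neighbours and does not kill the fiber of $M_w$. In particular it is nonzero on each $\pi_1(T_e)$ with $e\ni w$.

Let $L$ be a large prime. For $w\notin S$ let $G_w=\Z/L$ be the reduction of this quotient. For $e\ni w$ the map $\pi_1(T_e)\to G_w$ is onto, and we let $\Lambda_e$ be its kernel. It has index $L$ and contains the fiber of the piece at the other end of $e$. If both ends of $e$ lie in $S$, let $\Lambda_e$ be generated by the two fibers.

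For $v\in S$, let $O_v^L$ be obtained from $O_v$ by capping the circles at the edges that leave $S$ with disks having a cone point of order $L$. This orbifold is good. Indeed, suppose that it is a sphere with at most two cone points. Then $\chi(O_v)\le0$ forces $O_v$ to be an annulus, and there are two cone points, both of order $L$. Set $G_v=\pi_1(O_v^L)$.

The hypotheses of Lemma \ref{glue} now hold. Let $r$ be the number of edges that leave $S$. Then
\begin{align*}
\chi&\le\Big(-\sum_{v\in S}a_v+\sum_{e\subset S}\frac2{\Delta_e}+\frac rL\Big)+\frac{|V(M)\setminus S|}{L}-\sum_{e\subset S}\frac1{\Delta_e}-\frac rL\\
&=-m(M)+\frac{|V(M)\setminus S|}{L}.
\end{align*}
By Lemma \ref{glue} and Theorem \ref{limit}, $\mu(M)\ge-\chi$. Let $L\to\infty$.
\end{proof}

\begin{remark}
The value $1/2$ is needed in (\ref{formula}). Glue in a cycle three copies of the product of a pair of pants with a circle, with all $\Delta_e=1$. Each piece meets the boundary and has $a_v=1$. The maximum of $F_M$ on $\{0,1\}^3$ is $1$, whereas $\mu(M)=F_M(\frac12,\frac12,\frac12)=3/2$.
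\end{remark}

\section{Betti numbers of random covers}\label{random}

The next theorem applies in particular under the conditions of Remark \ref{generic}.

\begin{theorem}\label{betti}
Assume that $\delta_v>0$ for all $v$. Choose uniformly a subgroup of $\pi_1(M)$ of index at most $n$, and let $N$ be the corresponding cover. There is a constant $A$ such that, for large $n$,
\[
|b_1(N)-\mu(M)\,n|\le\frac{An}{\log n}
\]
with probability at least $1-e^{-n}$.
\end{theorem}

\begin{proof}
Write $\mu=\mu(M)=F_M(\mathbf 1)>0$. By Theorem \ref{count}, at most $K^ne^{-\kappa n}n^{\mu n}$ of the subgroups have $\beta(N)\le\mu n-\kappa n/\log n$. By Theorem \ref{positive}, there are at least $c^nn^{\mu n}$ subgroups in all. So for a suitable constant $\kappa$,
\begin{equation}\label{typical}
\beta(N)>\mu n-\frac{\kappa n}{\log n}
\end{equation}
with probability at least $1-e^{-n}$. Assume that (\ref{typical}) holds. The lower bound for $b_1(N)$ follows from Lemma \ref{quotient}.

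We next bound the number of pieces of $N$. Let $d\le n$ be the degree of $N$. Take $x$ as in Lemma \ref{beta} and $\bar x$ as in Lemma \ref{push}. These lemmas and (\ref{slope}) give
\[
\beta(N)\le\mu d-\sum_v\delta_v\,d\,(1-\bar x_v)-\#\{C:g_C\ge2\}.
\]
The number $d(1-\bar x_v)$ is the sum of $d_C(1-x_C/k_C)$ over the pieces $C$ above $M_v$. Each piece with $g_C\le1$ contributes at least $1/2$ to this sum. Hence $\beta(N)\le\mu n-\eta\,|V(N)|$, where $\eta=\min(1,\min_v\delta_v/2)$. By (\ref{typical}),
\begin{equation}\label{few}
|V(N)|\le\frac{\kappa n}{\eta\log n}.
\end{equation}

Let $W\subset H_1(N;\Q)$ be spanned by the homology of the pieces. Its codimension is $|E(N)|-|V(N)|+1$. The regular fibers span a subspace $W_0\subset W$ of dimension at most $|V(N)|$. This subspace contains the image of $H_1(T;\Q)$ for every torus $T$ of the decomposition, since $\Delta_T\ne0$.

So $W/W_0$ is a quotient of $\bigoplus_CH_1(\Sigma'_C;\Q)$, where $\Sigma'_C$ is the underlying surface of $B_C$ with the $t_C$ circles coming from these tori capped. We have $b_1(\Sigma'_C)\le2-\chi(\Sigma'_C)\le2+a_C-t_C$. Since $\sum_Ct_C=2|E(N)|$,
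\[
b_1(N)\le1+2|V(N)|+\sum_Ca_C-|E(N)|\le1+2|V(N)|+F_N(\mathbf 1).
\]
Finally $F_N(\mathbf 1)\le\mu n$ by Lemma \ref{push}, and (\ref{few}) gives the upper bound.
\end{proof}

\section{Application to plane curves}\label{curves}

The local fundamental group of the complement of a plane curve germ is the group of the exterior of its link, which is a graph manifold.

Consider an irreducible germ with Newton pairs $(p_1,q_1),\dots,(p_g,q_g)$, where all $p_i\ge2$ and $q_1\ge2$. Topologically it is given by
\[
y=x^{q_1/p_1}\big(1+x^{q_2/p_1p_2}(1+x^{q_3/p_1p_2p_3}(1+\cdots))\big).
\]
Its link is the iterated torus knot with cabling pairs $(p_i,r_i)$, where $r_1=q_1$ and $r_{i+1}=q_{i+1}+p_ip_{i+1}r_i$ (see \cite{EN}).

\begin{corollary}
Assume that $1/p_i+1/q_i+1/q_{i+1}\le1$ for $1\le i<g$. Then the factorial growth rate of the local fundamental group is
\[
\sum_{i=1}^g\Big(1-\frac1{p_i}-\frac1{q_i}\Big)_+ .
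\]
\end{corollary}

\begin{proof}
The exterior $M$ is a chain of $g$ pieces. The first is a torus knot exterior, with $a_1=1-1/p_1-1/q_1$. The others are cable spaces, with $a_i=1-1/p_i$. On the torus between $M_i$ and $M_{i+1}$ the two fibers have slopes $p_ir_i$ and $r_{i+1}/p_{i+1}$. Their intersection number is therefore $q_{i+1}$.

The hypothesis says that $\delta_i\ge0$ for $i<g$, and $M_g$ meets the boundary. So Theorem \ref{main} applies. For $i<g$ the function $F_M$ is nondecreasing in $x_i$. We may thus set these variables equal to $1$ and maximize over $x_g$.
\end{proof}

For $g=1$ this is the exponent of \cite{BP}. For the branch $(t^4,\,t^6+t^{13})$, with Newton pairs $(2,3)$ and $(2,7)$, the rate is $1/6+5/14=11/21$.

\subsection{An example with a spherical piece}

Fix an integer $\ell\ge1$. Let $M_0,\dots,M_3$ be copies of the product of a pair of pants with a circle, with fibers $h_0,\dots,h_3$. Glue $M_1,M_2,M_3$ to the three boundary tori of $M_0$ in such a way that
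\[
\pi_1(M_0)=\langle h_0,h_1,h_2,h_3\ :\ h_0\text{ central},\ h_1h_2h_3=h_0^{\,\ell}\rangle ,
\]
the $i$-th torus having basis $h_0,h_i$. All the $a_v$ and all the $\Delta_e$ equal $1$. So $M_0$ is spherical and $m(M)=3$.

The exterior of the link of
\[
(y^2-x^4)(x^2-y^4)\big((x+y)^2-x^4\big)=0
\]
is of this form, with $\ell=4$. Indeed, its embedded resolution has a central curve of self-intersection $-4$, met by three curves that carry two branches each.

\begin{theorem}
For this manifold $\mu(M)=3-1/\ell$.
\end{theorem}

\begin{proof}
Killing $h_1,h_2,h_3$ gives the quotient $\Z/\ell*F$, where $F$ is free of rank $3$. This group is virtually free, with Euler characteristic $1/\ell-3$. So $\mu(M)\ge3-1/\ell$ by Theorem \ref{limit}.

Conversely, let $N$ be a cover of $M$. A piece $C$ over $M_i$, with $i\ge1$, meets the boundary. Hence
\[
t_C-1+(g_C-2)_+\le t_C-1+g_C\le a_C=d_C/k_C .
\]
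The sum of $d_C/k_C$ over the pieces above $M_i$ is the number of cycles of $h_i$ on the sheets of $N$. Each torus of $N$ has exactly one side over $M_1\cup M_2\cup M_3$. Therefore
\[
\beta(N)\le\sum_{C\text{ over }M_0}\big(z_C-1+(g_C-2)_+\big),
\]
where $z_C$ is the total number of cycles of $h_1,h_2,h_3$ on the sheets of $C$. It suffices to bound each term by $(3-1/\ell)d_C$. We drop the index $C$, and note that $g-2=d/k-t$.

Suppose that $g\ge2$, so that $t\le d/k$. On each boundary torus of $C$, the element $h_0$ has order $k$ and permutes transitively the cycles of the corresponding $h_i$. Hence $z\le kt$, and
\[
z+g-2\le d/k+(k-1)t\le d .
\]

Suppose that $g<2$. Three permutations of $d$ points with $z$ cycles in all generate a group with at least $d-(3d-z)$ orbits. The subgroup $\langle h_1,h_2,h_3\rangle$ has index $\ell$ in $\pi_1(M_0)$, so it has at most $\min(\ell,d)$ orbits on the sheets of $C$. Hence
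\[
z-1\le2d+\min(\ell,d)-1\le(3-1/\ell)\,d .\qedhere
\]
\end{proof}

\end{document}
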